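# Game-Theoretic Betweenness Centrality in Nearly the Time of Brandes' Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Standard betweenness centrality in a weighted network with $n$ nodes and $m$ edges can be computed in $O(nm+n^2\log n)$ time. For its game-theoretic extensions, the known bounds are $O(n^2m)$ for the Shapley value and $O(n^3m)$ for general Semivalues. We show that $\tilde O(nm)$ time suffices to compute every Semivalue-based betweenness centrality to polylogarithmically many digits. We also compute it exactly with $\tilde O(nm)$ arithmetic operations when the number of shortest paths is at most quasipolynomial, and with $O(n^2m^{0.556})$ operations on all networks. The last bound rests on an algebraic hitting-set lemma that does not depend on the number of paths. Finally, we classify the remaining extensions of betweenness left open by Szczepański (2015). The Nowak-Radzik and Sánchez-Bergantiños values obey the same exact bounds, whereas the Owen value is #P-hard.

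**Keywords:** *betweenness centrality, the Shapley value, Semivalues, the Owen value, hitting sets*

## 1. Introduction

Betweenness centrality scores a node by the shortest paths that pass through it. Group betweenness (Everett and Borgatti, 1999) scores sets of nodes in the same way, and so defines a coalitional game. Applying a solution concept to this game gives a ranking that accounts for the overlap between the paths controlled by different nodes.

The main thesis of Szczepański (2015) is that such rankings can be computed in polynomial time. For betweenness (Chapter 5 there; see also Szczepański, Michalak and Rahwan, 2016), his algorithms on weighted graphs are slower than that of Brandes (2001) by a factor of about $n$ for the Shapley value and $n^2$ for Semivalues. The difficulty is that the contribution of a path depends on its number of edges, and the shortest paths between two nodes may have many different numbers of edges.

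We show how to avoid computing this distribution for every pair of nodes. Let $\sigma$ be the largest number of shortest paths between two nodes. Let $\omega>2$ be any exponent such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. The notation $\tilde O$ hides powers of $\log n$.

**Theorem 1.** *Given a directed or undirected graph with positive edge lengths, and any Semivalue, the Semivalue-based betweenness centralities of all nodes can be computed:*

*(a) to additive error $\varepsilon\in(0,1)$, deterministically, by $n$ runs of Dijkstra's algorithm and $nm\,(\log(n/\varepsilon))^{O(1)}$ bit operations;*

*(b) exactly, in an expected number of $O(nm\log n\log(n\sigma))$ arithmetic operations;*

*(c) exactly, with probability $1-O(1/n)$, in $\tilde O(n^2m^{1-1/\omega})$ arithmetic operations.*

Standard betweenness is itself a Semivalue-based centrality. Hence any improvement of the factor $nm$ in (a) or (b) would also apply to standard betweenness.

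With schoolbook matrix multiplication, bound (c) is $\tilde O(n^2m^{2/3})$. Since every $\omega>9/4$ is admissible (OpenAI, 2026; for all fields see Doğan et al., 2026), it is in fact $O(n^2m^{0.556})$. We do not obtain an exact $\tilde O(nm)$ algorithm when $\sigma$ is exponential. Section 7 discusses this case.

Szczepański (2015, Chapter 9) also asks whether Owen value-based betweenness is computable in polynomial time. His algorithm for the two values defined on ordered coalitions takes exponential time in the worst case. Section 6 settles these cases.

## 2. Related Work and Overview of Results

Table 1 compares our results with the best bounds known to us.

| Betweenness centrality | Graphs | Szczepański (2015) | This paper |
|---|---|---|---|
| Semivalue | unweighted | $O(n^2m)$ | $O(nm)$ |
| Shapley value | weighted | $O(n^2m)$ | Theorem 1 |
| Semivalue | weighted | $O(n^3m)$ | Theorem 1 |
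| Nowak-Radzik, Sánchez-Bergantiños | unweighted | exponential | $O(nm)$ |
| Nowak-Radzik, Sánchez-Bergantiños | weighted | none | as in Theorem 1(b), (c) |
| Owen value, Coalitional Semivalues | unweighted | open | #P-hard |

*Table 1: Summary of the results. The first row follows from a simple change in the order of summation.*

Tarkowski et al. (2018) give a general framework for polynomial-time Semivalue-based centralities, including variants of betweenness.

Random hitting sets for long paths are due to Ullman and Yannakakis (1991). They are used at geometrically growing scales by Zwick (2002) and by Karczmarz and Sankowski (2021), among others. Distance algorithms need to hit only one shortest path per pair, whereas we must account for all of them. Our recursion halves one dimension while doubling a degree, as in the power-series algorithm of Kinoshita and Li (2024). The passage from Krylov spaces to block Hankel systems is standard in sparse linear algebra (Coppersmith, 1994; Eberly et al., 2007).

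Part (a) is related to Owen's (1972) integral formula for the Shapley value, which Mohammadi et al. (2026) combine with Gaussian quadrature for product games. For the Shapley value alone, one could also prove (a) by approximating $1/x$ with exponential sums (Braess and Hackbusch, 2005). Our argument covers arbitrary distributions of coalition sizes, which need not be mixtures of binomial distributions.

## 3. Preliminaries

### 3.1 Notation

Let $G=(V,E)$ be a directed graph with positive edge lengths. An undirected edge counts as two arcs. Put $n=|V|\ge2$, $N=n-1$ and $m=\max(|E|,n)$. We write $d(s,t)$ for the distance, $\sigma_{st}$ for the number of shortest paths from $s$ to $t$, and
$$I(s,t)=\{v: d(s,v)+d(v,t)=d(s,t)<\infty\}.$$
Sums over $p$ range over all shortest paths with at least one edge. If $p$ leads from $s$ to $t$, then $\sigma_p=\sigma_{st}$ and $\mathrm{ends}(p)=\{s,t\}$. The number of edges of $p$ is $\|p\|$.

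Group betweenness is the game
$$\nu(C)=\sum_p\frac{[C\cap \mathrm{ends}(p)=\emptyset]-[C\cap p=\emptyset]}{\sigma_p}.\tag{1}$$
For undirected graphs, counting unordered pairs instead would halve all values.

**Definition 1 (Semivalue-based betweenness).** *For a probability distribution $\beta$ on $\{0,\dots,N\}$, let*
$$\phi_v=\sum_{k=0}^N\beta(k)\,\mathbb E\big[\nu(C_k\cup\{v\})-\nu(C_k)\big],$$
*where $C_k$ is a uniformly random $k$-subset of $V\setminus\{v\}$. The uniform $\beta$ gives the Shapley value.*

Exact algorithms are charged one unit for each field operation, zero test or ordinary word operation. They never round, and so cannot pack a polynomial into one long integer. They also work modulo any prime that exceeds a fixed power of $n$ and divides no $\sigma_{st}$ and no denominator of $\beta$.

### 3.2 The Marginal Contribution Analysis

For $0\le j\le N$, define
$$g_k(j)=\binom{N-j}{k}\Big/\binom Nk,\qquad g(j)=\sum_k\beta(k)g_k(j),$$
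and put $g(j)=0$ for $j>N$. Thus $g_k(j)$ is the probability that $C_k$ avoids $j$ given nodes. These numbers can be tabulated in $O(n^2)$ operations.

Let $L$ be the linear functional on polynomials with $L(x^j)=g(j)$, and let
$$P_v(x)=\sum_{p\ni v}x^{\|p\|}/\sigma_p .$$
Let $\rho_v$ count the ordered pairs $s\ne t$ with $d(s,t)<\infty$ and $v\in\{s,t\}$. The following restates the formula of Szczepański (2015, Chapter 5).

**Proposition 1.** $\phi_v=L(P_v)-g(1)\rho_v$.

*Proof.* In the game $C\mapsto-[C\cap Y=\emptyset]$, the marginal contribution of $v$ is $1$ if $v\in Y$ and $C$ avoids $Y\setminus\{v\}$. Otherwise it is $0$. Its expectation is therefore $[v\in Y]\,g(|Y|-1)$. Apply this to each term of (1). ∎

Let $T_{st}(x)$ be the sum of $x^{\|p\|}$ over the shortest paths from $s$ to $t$, with $T_{ss}=1$. Let $A_s$ be the adjacency matrix of the acyclic graph formed by all shortest paths from $s$. It is indexed by the nodes reachable from $s$, and coordinates at other nodes are read as zero. Dijkstra's algorithm finds all the $A_s$ in $O(nm+n^2\log n)$ time. Multiplying a vector by $A_s$ costs $O(m)$ operations.

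Put $R_s(x)=\sum_{i\ge0}x^iA_s^i$. The acyclic graph contains a path from $u$ to $t$ exactly when $u\in I(s,t)$. In that case, its paths from $u$ to $t$ are precisely the shortest such paths in $G$. Hence
$$R_s[u,t]=[u\in I(s,t)]\,T_{ut}.\tag{2}$$
Splitting each path at $v$ gives
$$P_v=\sum_sT_{sv}\cdot(R_sw_s)_v,\tag{3}$$
where the column vector $w_s$ has entries $w_{st}=1/\sigma_{st}$ for reachable $t\neq s$, and $w_{ss}=0$.

In an unweighted graph, $T_{st}=\sigma_{st}x^{d(s,t)}$. Then $L(P_v)$ is obtained from (3) by setting $x=1$ and multiplying each $w_{st}$ by $g(d(s,t))$. This takes two passes in topological order per source, so $O(nm)$ operations in total.

## 4. Exact Algorithms for Weighted Graphs

Throughout this section, $g$ may be any function that vanishes above $N$.

### 4.1 The Framework

We generalise (3) so that it admits a recursion.

**Problem 1.** *An instance $(G,S,K,w)$ consists of a set of sources $S\subseteq V$, an integer $K\ge1$, and for each $s\in S$ a vector $w_s(x)$ of polynomials of degree at most $K$. Compute*
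$$\Phi_v=\sum_{s\in S}L\big(T_{sv}\cdot(R_sw_s)_v\big)\qquad(v\in V)$$
*and the moments*
$$M_{st}(j)=L(x^jT_{st})\qquad(s\in S,\ t\in V,\ 0\le j\le2K).$$

If $S=V$ and $w$ is as in (3), then $\Phi_v=L(P_v)$ for every choice of $K$.

**Definition 2 (Hub set).** *A set $H\subseteq V$ is a $K$-hub set of cost $\tau$ if, for each $A=A_s$, the following tasks can be performed in $\tau$ operations.*

- ***Push.*** *Given a column vector $u$, find vectors $c_0,\dots,c_{2K}$ supported on $H$ such that $A^Ku=\sum_lA^lc_l$.*
- ***Recover.*** *Let $z$ be an unknown vector in the row space of $A^K$. Given $(zA^l)_b$ for all $b\in H$ and $0\le l\le2K$, find $zA^K$.*

Let $G^{\rm rev}$ be $G$ with its arcs reversed.

**Proposition 2.** *Given a $K$-hub set $H$ of cost $\tau$, an instance $(G,S,K,w)$ reduces to a single instance $(G^{\rm rev},H,2K,w')$ in*
$$O\big((|S|+|H|)Km+|S|\tau\big)$$
*operations.*

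*Proof.* We describe the work for one source $s\in S$, writing $A=A_s$ and $w_s=\sum_jw_jx^j$.

*Step 1: move the weights to the hubs.* Apply Push to $u=\sum_{j=0}^KA^{K-j}w_j$, and put
$$c^{(s)}=\sum_{l=0}^{2K}c_l\,x^{2K-l},\qquad r^{(s)}=R_s\big(w_s-c^{(s)}\big).$$
The coefficients of $r^{(s)}$ satisfy $r_j=Ar_{j-1}+[x^j](w_s-c^{(s)})$, with $r_{-1}=0$. In particular,
$$r_{2K}=A^Ku-\sum_lA^lc_l=0.$$
Since $w_s-c^{(s)}$ has degree at most $2K$, all later coefficients vanish too. Thus $r^{(s)}$ has degree less than $2K$ and is computed in $O(Km)$ operations.

*Step 2: solve the new instance.* For $b\in H$, set $w'_{bs}=c^{(s)}_b$ if $s\in S$, and $w'_{bs}=0$ otherwise. By (2), applied to both graphs, the instance $(G^{\rm rev},H,2K,w')$ returns
$$\Phi'_v=\sum_{s\in S}\ \sum_{b\in H:\,v\in I(s,b)}L\big(T_{sv}T_{vb}\,c^{(s)}_b\big)=\sum_{s\in S}L\big(T_{sv}\cdot(R_sc^{(s)})_v\big).$$
It also returns $M_{sb}(j)$ for all $b\in H$ and $0\le j\le4K$.

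*Step 3: recover all moments.* Let $e_s$ be the unit row vector at $s$. The row vector $y_j=(M_{st}(j))_t$ equals $\sum_{i\ge j}g(i)e_sA^{i-j}$. For $j\le3K$ we can therefore write $y_j=\hat y_j+zA^{3K-j}$, where
$$\hat y_j=\sum_{j\le i<4K}g(i)e_sA^{i-j},\qquad z=\sum_{i\ge4K}g(i)e_sA^{i-3K}.$$
All the $\hat y_j$ are found in $O(Km)$ operations from $\hat y_{4K}=0$ and $\hat y_j=g(j)e_s+\hat y_{j+1}A$.

The vector $z$ lies in the row space of $A^K$. For $b\in H$ and $0\le l\le2K$, we know
$$(zA^l)_b=M_{sb}(3K-l)-(\hat y_{3K-l})_b.$$
Recover thus yields $zA^K$. Another $2K$ multiplications by $A$ give $y_{2K},\dots,y_0$.

*Step 4: combine.* We have
$$\Phi_v=\Phi'_v+\sum_{s\in S}\sum_{j<2K}M_{sv}(j)\,[x^j]r^{(s)}_v,$$
which takes $O(|S|Kn)$ operations for all $v$. ∎

If $K\ge n$, then $A_s^K=0$, so $H=\emptyset$ is a hub set and the new instance is empty. This gives the following algorithm.

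> **Algorithm 1.** SOLVE$(G,S,K,w)$
> 1. If $S=\emptyset$, return $\Phi=0$.
> 2. Choose a $K$-hub set $H$, taking $H=\emptyset$ if $K\ge n$.
> 3. For each $s\in S$, compute $c^{(s)}$ and $r^{(s)}$ using Push.
> 4. Call SOLVE$(G^{\rm rev},H,2K,w')$.
> 5. For each $s\in S$, compute the moments using Recover.
> 6. Return $\Phi$ and the moments.

There are $O(\log n)$ levels of recursion. If hub sets have size $\tilde O(n/K)$ and cost $\tilde O(Km)$, then every level after the first takes $\tilde O(nm)$ operations. We now give two constructions of hub sets.

### 4.2 The Algorithm Based on Hitting Sets

*Proof of Theorem 1(b).* Let $K<n$, and suppose that $H$ meets every shortest path with $K$ edges. Let $\Pi$ be the diagonal projection onto $H$, and let $\bar\Pi=I-\Pi$. Classifying paths by their last node in $H$ gives, for $A=A_s$,
$$A^K=\sum_{l=0}^KA^l\,\Pi\,(A\bar\Pi)^{K-l}.$$
For Push, take $c_l=\Pi(A\bar\Pi)^{K-l}u$ for $l\le K$, and $c_l=0$ otherwise. For Recover, evaluate $\sum_{l\le K}(zA^l\Pi)(A\bar\Pi)^{K-l}$ by Horner's rule. So $H$ is a $K$-hub set of cost $O(Km)$.

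To find $H$, sample each node independently with probability $q=\min(1,2^i/n)$, for $i=0,1,\dots$, and keep the first sample that works. A sample is tested in $O(nm)$ time by finding, in each acyclic graph, the path with the most edges that avoids it. There are $O(\log n)$ tests.

There are at most $n^2\sigma$ shortest paths. Once $q\ge\min(1,\ln(n^3\sigma)/K)$, a sample therefore fails with probability at most $1/n$. Since the rates grow geometrically, $\mathbb E|H|=O(n\log(n\sigma)/K)$.

Start Algorithm 1 with $S=V$ and $K=1$. By Proposition 2, each level has expected cost $O(nm\log(n\sigma))$. ∎

### 4.3 An Algebraic Hitting-Set Lemma

When $\log\sigma$ is of order $n$, the union bound above gains nothing. However, Definition 2 allows cancellation, so a hub set need not meet every path. The next result exploits this.

**Proposition 3.** *Let $A$ be a matrix over any field, indexed by a subset of $V$ and strictly upper triangular in some order. Let $1\le k\le n$, and let $H$ consist of $\Theta((n/k)\log^3n)$ independent uniformly random nodes, with a sufficiently large absolute constant. With probability at least $1-n^{-4}$, every row vector $z$ satisfies*
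$$zA^l\text{ vanishes on }H\text{ for all }0\le l\le2k\quad\Longrightarrow\quad zA^k=0.\tag{4}$$

*Proof.* Define the subspaces
$$Z_j(H)=\{zA^j:\ zA^l\text{ vanishes on }H\text{ for all }0\le l\le2j\}.$$
They shrink as $H$ grows. They also shrink as $j$ grows, as one sees by replacing $z$ with $zA$. Property (4) says that $Z_k(H)=0$.

Call the first nonzero coordinate of a vector its *pivot*. The nonzero vectors of a subspace of dimension $r$ have exactly $r$ distinct pivots.

*Claim.* Let $j\ge q\ge0$, and let $v$ be the pivot of a nonzero $y\in Z_{j+q}(H)$. Then
$$\dim Z_j(H\cup\{v\})\le\dim Z_j(H)-(q+1).$$

To prove this, write $y=zA^{j+q}$, where $zA^l$ vanishes on $H$ for $l\le2j+2q$. For $0\le i\le q$, the vector $y_i=(zA^{q-i})A^j$ lies in $Z_j(H)$ and satisfies $y_iA^i=y$.

Consider a combination $y^*=\sum_{i\le i_0}a_iy_i$ with $i_0\le q$ and $a_{i_0}\ne0$. Since $A$ is strictly upper triangular and $v$ is the pivot of $y$, we have $(yA^e)_v=0$ for all $e\ge1$. Therefore
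$$(y^*A^{i_0})_v=a_{i_0}y_v\ne0.$$
On the other hand, every $y'\in Z_j(H\cup\{v\})$ has $(y'A^{i_0})_v=0$, because $i_0\le j$. So $y_0,\dots,y_q$ are linearly independent modulo $Z_j(H\cup\{v\})$. This proves the claim.

Now put $\ell=\lfloor\log_2n\rfloor+1$ and $q=\lfloor k/(\ell+1)\rfloor$. Add random nodes to $H$ one at a time, and divide the process into phases $i=1,\dots,\ell$. Phase $i$ begins with
$$\dim Z_{iq}(H)\le r_i:=n/2^{i-1},$$
which is trivially true for $i=1$. It ends as soon as $\dim Z_{(i+1)q}(H)\le r_i/2$.

While phase $i$ lasts, each new node is a pivot of $Z_{(i+1)q}(H)$ with conditional probability greater than $r_i/(2n)$. By the claim, this can happen at most $r_i/(q+1)$ times during the phase. The expected length of the phase is thus at most $2n/(q+1)$.

After the last phase, $Z_{(\ell+1)q}(H)$ has dimension less than $1$, and so $Z_k(H)=0$. The expected total number of nodes drawn is at most $2n\ell(\ell+1)/k$. By Markov's inequality, a batch of $\lceil4n\ell(\ell+1)/k\rceil$ nodes satisfies (4) with probability at least $1/2$. Property (4) passes to supersets, so $\lceil4\log_2n\rceil$ independent batches suffice. ∎

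### 4.4 The Algorithm for Arbitrary Weighted Graphs

To turn Proposition 3 into a hub set, we use the following known result.

**Proposition 4 (Bostan, Jeannerod, Mouilleron and Schost, 2017, Theorem 1).** *Let $J$ be the $D\times D$ lower shift matrix, and let $\alpha\le D$. Suppose that a $D\times D$ matrix $\Gamma$ is given by $D\times\alpha$ matrices $X,Y$ with $\Gamma-J\Gamma J^{\sf T}=XY^{\sf T}$. Then a solution of a consistent, possibly singular, system $\Gamma\xi=b$ can be found by a Las Vegas algorithm in $\tilde O(\alpha^{\omega-1}D)$ field operations.*

*Proof of Theorem 1(c).* Let $K_0$ be the least power of two that is at least $\max(2,n/m^{1/\omega})$. Since $m\le n^2$, we have $K_0=\Theta(n/m^{1/\omega})$. Start Algorithm 1 with $S=V$ and $K=K_0$.

At a level with $K<n$, put $k=K/2$ and sample $H$ as in Proposition 3. With probability $1-O(1/n)$, property (4) holds at all levels for all the matrices $A_s$ and $A_s^{\sf T}$. Assume that it does.

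Fix $A=A_s$, and let $h=\tilde O(n/K)$ be the number of nodes of $H$ reachable from $s$. If $h=0$, then $A^k=0$ and both tasks are trivial. Otherwise, let $\mathcal C$ have the columns $A^le_b^{\sf T}$ and let $\mathcal O$ have the rows $e_bA^l$, where $b$ ranges over these nodes and $0\le l\le K$. Multiplying either matrix by a vector, on either side, takes $O(Km)$ operations. Property (4) for $A$ and $A^{\sf T}$ reads
$$z\mathcal C=0\ \Rightarrow\ zA^k=0,\qquad\quad \mathcal Ou=0\ \Rightarrow\ A^ku=0.\tag{5}$$
Equivalently, the column space of $\mathcal C$ contains that of $A^k$, and the row space of $\mathcal O$ contains that of $A^k$. Put $\Gamma=\mathcal{OC}$.

*Push.* The system $\Gamma\xi=\mathcal OA^ku$ is consistent, because $A^ku$ lies in the column space of $\mathcal C$. Any solution has $\mathcal O(\mathcal C\xi-A^ku)=0$. By (5), $A^Ku=A^k\mathcal C\xi$. This is a representation of the required form, with powers at most $k+K\le2K$.

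*Recover.* We are given $z\mathcal C$, and $z$ lies in the row space of $\mathcal O$. So the system $\xi\Gamma=z\mathcal C$ is consistent. Any solution has $(\xi\mathcal O-z)\mathcal C=0$. By (5), $zA^K=\xi\mathcal OA^K$.

*Cost.* By (2),
$$\Gamma_{(b,i),(b',l)}=(A^{i+l})_{bb'}=[b\in I(s,b')]\cdot[x^{i+l}]\,T_{bb'}.$$
The coefficients of $T_{bb'}$ up to degree $2K$ do not depend on $s$. We compute them once per level, in $O(|H|Km)$ operations.

The matrix $\Gamma$ is an $h\times h$ array of Hankel blocks of order $K+1$. Reversing the columns within each block makes the blocks Toeplitz. After this permutation, $\Gamma-J\Gamma J^{\sf T}$ is supported on $h$ rows and $h$ columns. A factorisation with $\alpha=2h$ can then be read off in $O(h^2K)$ operations. The same applies to $\Gamma^{\sf T}$.

By Proposition 4, each system is solved in $\tilde O(h^\omega K)$ operations. Allowing $O(\log n)$ attempts per system makes the total failure probability $O(1/n)$. Since $K\ge K_0$, we have $(n/K)^\omega\le m$, so $H$ has cost $\tilde O(Km)$.

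By Proposition 2, the first level takes $\tilde O(nK_0m)=\tilde O(n^2m^{1-1/\omega})$ operations. Each later level takes $\tilde O(nm)$. ∎

## 5. The High-Precision Algorithm

We now show that the Taylor expansions of $P_v$ at $O(\log n)$ points determine all Semivalues to high precision. For $0<\theta\le1$, let $b_r(j)$ be the probability of exactly $r$ successes in $j$ independent trials with success probability $\theta$.

**Proposition 5.** *Let $D\ge1$ be an integer, $16D\le k\le N$, and $k/N\le\theta\le\min(1,2k/N)$. Put*
$$\kappa_r=\sum_{i=0}^r\binom ri(-1/\theta)^i\binom ki\Big/\binom Ni .$$
*Then $|\kappa_r|\le(3/4)^r$ for $r\le D$, and for all $0\le j\le N$,*
$$\Big|g_k(j)-\sum_{r=0}^D\kappa_rb_r(j)\Big|\le2e^{-D/48}.$$

*Proof.* Let $\eta_1,\dots,\eta_N$ be the indicators of a uniformly random $k$-subset, and put $\chi_i=1-\eta_i/\theta$. Then $\kappa_r=\mathbb E[\chi_1\cdots\chi_r]$. Since $1-\eta_i=(1-\theta)+\theta\chi_i$,
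$$g_k(j)=\mathbb E\prod_{i\le j}(1-\eta_i)=\sum_{r=0}^j\kappa_rb_r(j).$$
Moreover, $\binom ki/\binom Ni\le\theta^i$ gives $|\kappa_r|\le2^r$ for all $r\le N$.

For the sharper bound, multiply $\sum_i\eta_i=k$ by $\chi_1\cdots\chi_r$ and take expectations. Use $\eta_i\chi_i=-(1-\theta)(1-\chi_i)$ for $i\le r$, and $\eta_i=\theta(1-\chi_i)$ for $i>r$. With $\mu=N\theta$, this gives the Krawtchouk recurrence
$$(\mu-r\theta)\kappa_{r+1}=\big(\mu-k+r(1-2\theta)\big)\kappa_r-r(1-\theta)\kappa_{r-1}.$$
Here $0\le\mu-k\le\mu/2$. For $1\le r<D$ we also have $r\le\mu/16$, so
$$|\kappa_{r+1}|\le\big(9|\kappa_r|+|\kappa_{r-1}|\big)/15.$$
Since $\kappa_0=1$ and $0\le\kappa_1\le1/2$, induction gives $|\kappa_r|\le(3/4)^r$ for $r\le D$.

If $j\theta\le D/12$, the omitted terms total at most
$$\sum_{r>D}(2ej\theta/r)^r\le\sum_{r>D}2^{-r}=2^{-D}.$$
If $j\theta>D/12$, both quantities being compared are small. Indeed, $g_k(j)\le(1-k/N)^j\le e^{-D/24}$, while the truncated sum has absolute value at most
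$$\sum_r(3/4)^rb_r(j)=(1-\theta/4)^j\le e^{-D/48}.$$
The bound follows in both cases. ∎

*Proof of Theorem 1(a).* Let $D=\lceil48\ln(4n^2/\varepsilon)\rceil$, and write $P_v=\sum_ja_jx^j$. Then $a_j\ge0$ and $\sum_ja_j\le n^2$. By Proposition 1, it suffices to approximate $\sum_ja_jg_k(j)$ for each $k$ and then average with the weights $\beta(k)$.

If $k<16D$, inclusion-exclusion gives the exact formula
$$\sum_ja_jg_k(j)=\sum_{r=0}^k(-1)^r\frac{\binom kr}{\binom Nr}\,[y^r]P_v(1+y).\tag{6}$$
If $k\ge16D$, choose a power of two $\theta\le1$ with $k/N\le\theta<2k/N$. By Proposition 5, the sum
$$\sum_{r=0}^D\kappa_r\,[y^r]P_v(1-\theta+\theta y)\tag{7}$$
is within $2n^2e^{-D/48}\le\varepsilon/2$ of $\sum_ja_jg_k(j)$.

Only $O(\log n)$ substitutions for $x$ occur. For each of them, we evaluate (3) modulo $y^{16D}$. Writing $U_{sv}=(R_sw_s)_v$, we use
$$T_{sv}=[v=s]+x\sum_uT_{su}A_s[u,v],\qquad U_{sv}=w_{sv}+x\sum_uA_s[v,u]\,U_{su}$$
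in topological and reverse topological order, respectively. The first recurrence at $x=1$ supplies the numbers $\sigma_{st}$. In total this takes $O((nmD+n^2D^2)\log n)$ operations.

Perform these operations in floating point with $B$-bit mantissas. The exponents need $O(\log(nD))$ bits. All numbers are nonnegative, and the recurrences are linear with exactly represented coefficients. The only other operations are the reciprocals $1/\sigma_{st}$ and the final sums of products in (3). Each computed coefficient is therefore correct to a factor $(1\pm2^{-B})^{(nD)^{O(1)}}$.

Cancellation occurs only in the final combinations. The absolute values of the terms sum to at most $2^{16D}n^2$ in (6), and to at most $n^2$ in (7). Hence $B=O(D)$ keeps the total rounding error below $\varepsilon/2$, and only $O(D)$ digits of each $\beta(k)$ are needed. The multipliers in (6) and (7) are rationals of $O(D\log n)$ bits, computable in $nD^{O(1)}$ time. Forming the combinations for all $k$ and $v$ takes $O(n^2D)$ further operations. ∎

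## 6. Other Solution Concepts

### 6.1 The Nowak-Radzik and Sánchez-Bergantiños Values

Path betweenness, as used by Szczepański (2015, Chapter 8), assigns to a nonempty sequence $Q$ of distinct nodes the value
$$\nu^g(Q)=\sum_p[Q\text{ is a subsequence of the interior of }p]/\sigma_p,$$
with $\nu^g(\emptyset)=0$. Put $\pi_k=(n-k-1)!/n!$. Both values have the form
$$\sum_{Q\not\ni v}\pi_{|Q|}\big(\nu^g(Q+v)-\nu^g(Q)\big).$$
For the Nowak-Radzik value, $Q+v$ is $Q$ with $v$ appended. For the Sánchez-Bergantiños value, $\nu^g(Q+v)$ is averaged over all $|Q|+1$ positions at which $v$ can be inserted.

**Theorem 2.** *The Nowak-Radzik and Sánchez-Bergantiños values of path betweenness can be computed for all nodes within the bounds of Theorem 1(b) and (c). On unweighted graphs, $O(nm)$ operations suffice.*

*Proof.* Let
$$F(a)=\sum_{k=0}^a\binom ak\pi_k,\qquad F^*(a)=\sum_{k=0}^a\binom ak\frac{\pi_k}{k+1}.$$
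Consider one path $p$, with $q=\|p\|-1$ interior nodes, and omit the factor $1/\sigma_p$. The subtracted terms total $F(q-1)-1/n$ if $v$ is interior to $p$, and $F(q)-1/n$ otherwise.

The added terms vanish unless $v$ is interior to $p$. If $v$ is the $i$-th interior node, their total $\Theta$ is $F(i-1)$ for the Nowak-Radzik value and $F^*(q-1)$ for the Sánchez-Bergantiños value. Thus the value of $v$ is
$$\sum_p\frac{1/n-F(q)}{\sigma_p}+\sum_{p:\ v\text{ interior}}\frac{F(q)-F(q-1)+\Theta}{\sigma_p}.$$

We evaluate this by a constant number of calls to Algorithm 1, with $S=V$, with $w$ as in (3), and with different functions $g$.

- A sum of $g(\|p\|)/\sigma_p$ over all paths equals $\sum_{s,t}M_{st}(0)w_{st}$.
- The same sum over the paths with $v$ in the interior equals $L(P_v)$ minus the terms $M_{st}(0)w_{st}$ with $v\in\{s,t\}$.
- The sum of $F(i-1)/\sigma_p$ equals $\sum_{s\ne v}M_{sv}(0)\big((R_s(1)w_s)_v-w_{sv}\big)$, for $g(j)=F(j-1)$.

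The extra work is $O(nm)$. On unweighted graphs, $M_{st}(0)=\sigma_{st}\,g(d(s,t))$, and $L(P_v)$ is computed as at the end of Section 3.2. ∎

### 6.2 The Owen Value

Let $V$ be partitioned into communities. Order the communities uniformly at random, and independently order the nodes within each community uniformly at random. The Owen value $\phi^{OV}_v$ is the expected marginal contribution of $v$ to its predecessors in the resulting order (Owen, 1977). It is a Coalitional Semivalue, so the next theorem also shows that computing Coalitional Semivalues of group betweenness is #P-hard in general.

**Theorem 3.** *Computing the Owen value of a given node in the group betweenness game is #P-hard under polynomial-time Turing reductions. This holds for unweighted undirected graphs in which every community is connected.*

*Proof.* We reduce from the permanent of an $r\times r$ matrix $(a_{ij})$ with entries in $\{0,1\}$, which is #P-hard (Valiant, 1979). We may assume that no row or column is zero. We use padding and interpolation, as Szczepański (2015, Chapter 7) does for connectivity games.

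For $q\ge1$, build a graph $G_q$ as follows.

- Layer $i$ contains a node $(i,j)$ for each $j$ with $a_{ij}=1$. Consecutive layers are completely joined.
- A node $s'$ is joined to all of layer $1$, and a leaf $s$ is attached to $s'$.
- There is a path $t_1,\dots,t_q$, with $t_1$ joined to all of layer $r$.
- Community $j$ contains the nodes $(i,j)$. Successive such nodes are linked by new paths of $r+2$ edges, whose inner nodes also belong to community $j$.
- Each of $s,s',t_1,\dots,t_q$ forms its own community.

The distance from $s'$ to $t_1$ is $r+1$, so no shortest path between them uses a linking path. A uniformly random shortest path from $s$ to $t_q$ therefore picks one node from each layer, uniformly and independently. Let $X$ be the number of distinct columns that it picks. The path meets $X+q+2$ communities, and
$$\Pr[X=r]=\operatorname{per}(a)\Big/\prod_i\sum_ja_{ij}.$$

Since $\{s\}$ is a community, $s$ is the first node of a set $Y\ni s$ with probability $1/c(Y)$, where $c(Y)$ counts the communities that meet $Y$. The argument of Proposition 1 gives
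$$\phi^{OV}_s=\sum_{p\ni s}\frac1{\sigma_p\,c(p)}-\frac{\rho_s}2.$$
As $s$ is a leaf, it is an end of every path that contains it. For $q\ge2$, attaching the leaf $t_q$ changes no shortest path between existing nodes. Hence
$$\phi^{OV}_s(G_q)-\phi^{OV}_s(G_{q-1})=2\sum_{i=1}^r\frac{\Pr[X=i]}{i+q+2}-1.$$
For $q=2,\dots,r+1$, these equations form a linear system with a Cauchy matrix, which is invertible. Solving it in polynomial time yields $\Pr[X=r]$, and so the permanent. ∎

## 7. Conclusions

Up to logarithmic factors, Semivalue-based betweenness can be computed within Brandes' bound on every weighted graph, to polylogarithmically many digits. The same holds for exact computation whenever the path counts have polylogarithmically many bits. Among the extensions of betweenness listed by Szczepański (2015), the intractable ones are exactly those that use a community structure, unless #P problems can be solved in polynomial time.

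It remains open whether exact computation in $\tilde O(nm)$ operations is possible when there are exponentially many shortest paths. Proposition 3 shows that sets of the right size exist at every scale, so the only obstacle in our framework is the cost of Push and Recover for small $K$. With the intermediate products by $A$ taken as unknowns, each task is a consistent linear system with $O(Km)$ nonzero coefficients. A near-linear-time exact solver for sparse linear systems would therefore give $\tilde O(nm)$ on all weighted graphs.
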